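\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\d{\,{\rm d}}
\def\Ob{{\mathcal O}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Observability and log-type Hausdorff content]{A short proof of observability for heat equations from sets of positive log-type Hausdorff content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Wang and Wang proved observability inequalities for the heat equation, on bounded domains and on $\R^d$, from sets measured by log-type Hausdorff contents. We give one short proof of all their observability theorems. It works for every gauge function $F$ with $\int_0^1F(t)^2t^{1-2d}\d t<\infty$. In particular, it covers $t^{d-1}(\log\frac1t)^{-1/2}(\log\log\frac1t)^{-\alpha}$ for $\alpha>\frac12$ in every dimension. We also give a short construction showing that the power $\frac12$ of the logarithm cannot be lowered.

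The main point is that, for holomorphic $f$, the second differences of $\log|f|$ with step $r$ have local $L^1$ norm $O(r)$. This is a fact about one variable. Summing it over dyadic scales against a Frostman measure gives propagation of smallness, without Cartan's lemma, capacities, slicing or currents.
\end{abstract}
\maketitle

\section{Introduction}

An observability inequality bounds the final state of a solution by its values on a given set. We study such inequalities for the heat equation
\begin{equation}\label{heat}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u & \mbox{in }(0,\infty)\times\Omega,\\
u=0 & \mbox{on }(0,\infty)\times\partial\Omega,\\
u(0,\cdot)\in L^2(\Omega).&
\end{array}
\right.
\end{equation}
Here $d\ge1$, and $\Omega$ is either a smooth bounded domain in $\R^d$ or $\R^d$ itself, in which case there is no boundary condition. For bounded $\Omega$, a set $E\subset\Omega$ is called \emph{observable} if for each $T>0$ there is $C_{obs}$ such that all solutions satisfy
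\begin{equation}\label{obs}
\|u(T,\cdot)\|_{L^2(\Omega)}\le C_{obs}\int_0^T\sup_{x\in E}|u(t,x)|\d t.
\end{equation}

Observation from open sets goes back to \cite{LR,FI}, and from sets of positive measure to \cite{AE,AEWZ}. On $\R^d$ the corresponding condition is thickness \cite{EV,WWZZ}. Burq and Moyano \cite{BM} proved \eqref{obs} for sets of Hausdorff dimension close to $d$. Green, Le Balc'h, Martin and Orsoni \cite{GLMO} reached every dimension larger than $d-1$. Nodal sets of eigenfunctions show that dimension $d-1$ is not enough.

Huang, Wang and Wang \cite{HWW} studied this borderline dimension through the gauge functions
\begin{equation}\label{Fab}
F_{\alpha,\beta}(t)=t^{d-1}\Big(\log\frac1t\Big)^{-\beta}\Big(\log\log\frac1t\Big)^{-\alpha},\qquad 0<t\le e^{-3}.
\end{equation}
They showed that positive $F_{\alpha,\beta}$-content implies observability in two cases: $d=1$, $\beta=\frac12$, $\alpha>\frac32$; and $d\ge2$, $\beta=\frac32$, $\alpha>\frac52$. They proved analogues on $\R^d$, and showed that $\beta<\frac12$ fails on an interval. Their proof goes from Cartan's lemma to a Remez inequality, and from there to analytic functions of one variable. For $d\ge2$ it then converts content into capacity, slices by lines, and converts back.

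More recently, Xie \cite{Xie} proved \eqref{obs} on bounded domains for $F_{0,\beta}$ with $\beta>\frac12$, in every dimension and with analytic variable coefficients. That proof replaces slicing by potential theory on the zero divisor in $\C^d$. It uses the Lelong--Poincar\'e formula, Lelong's monotonicity theorem, a monotonicity theorem for currents in tubes around $\R^d$ (see \cite[Theorem 2.1]{Be}), and a weighted covering argument. As noted in \cite[Remark 1.2]{Xie}, it does not reach $\beta=\frac12$. It therefore does not contain the one-dimensional theorem of \cite{HWW}.

This leads to the question: \textit{is there one elementary argument which gives all the observability theorems of \cite{HWW}?} We give such an argument. Its complex analysis takes place in one variable, and the dimension is raised by Fubini's theorem. It also reaches $\beta=\frac12$ in every dimension.

\section{Main results}

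A \emph{gauge function} is a continuous increasing function $F:(0,\infty)\to(0,\infty)$ with $F(0+)=0$. The functions \eqref{Fab} may be extended to gauge functions in any way. The $F$-Hausdorff content of $E\subset\R^d$ is
$$
c_F(E)=\inf\Big\{\sum_jF(\operatorname{diam}B_j):\ E\subset\bigcup_jB_j,\ B_j\mbox{ open balls}\Big\}.
$$
Our only assumption on $F$ is
\begin{equation}\label{H}
\sum_{j\ge1}h_j^2<\infty,\qquad\mbox{where }h_j:=2^{j(d-1)}F(2^{-j}).
\end{equation}
Since $F$ is increasing, this is equivalent to $\int_0^1F(t)^2t^{1-2d}\d t<\infty$. For $F=F_{\alpha,\beta}$ and large $j$, $h_j$ is comparable to $j^{-\beta}(\log j)^{-\alpha}$. Thus $F_{\alpha,\beta}$ satisfies \eqref{H} when $\beta>\frac12$, and also when $\beta=\frac12$ and $\alpha>\frac12$.

We write $Q_\rho(a)=a+[-\rho,\rho]^d$.

\subsection{The case of a bounded domain}

\begin{theorem}\label{thm1}
$(i)$ Let $\Omega\subset\R^d$ be a smooth bounded domain, and let $F$ satisfy \eqref{H}. Let $E\subset\Omega$ be any set with $c_F(E)\ge m>0$. Then \eqref{obs} holds for every $T>0$, with $C_{obs}$ depending only on $T$, $\Omega$, $F$ and $m$.

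$(ii)$ Let $d=1$ and $\Omega=(0,L)$. There is a compact set $E_\infty\subset\Omega$ such that $c_{F_{0,\beta}}(E_\infty)>0$ for all $\beta\in(0,\frac12)$, and for which \eqref{obs} fails for every $T>0$.
\end{theorem}

\begin{remark}
$(i)$ Theorem \ref{thm1} contains Theorems 2.1 and 2.8 of \cite{HWW} (numbered as in the November 2024 version), including the stated dependence of $C_{obs}$. The set $E$ need not be compact, and the constant does not depend on its distance to $\partial\Omega$.

$(ii)$ We do not treat variable coefficients, and we do not decide the range $\beta=\frac12$, $0\le\alpha\le\frac12$.
\end{remark}

\subsection{The case of the whole space}

\begin{theorem}\label{thm2}
Let $\Omega=\R^d$, let $F$ satisfy \eqref{H}, and let $L,m>0$. For each $k\in\Z^d$, let $E_k\subset Q_L(k)$ be a set with $c_F(E_k)\ge m$. Then for every $T>0$ there is $C_{obs}$, depending only on $T$, $d$, $F$, $L$ and $m$, such that all solutions of \eqref{heat} satisfy
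$$
\|u(T,\cdot)\|_{L^2(\R^d)}\le C_{obs}\int_0^T\Big(\sum_{k\in\Z^d}\sup_{x\in E_k}|u(t,x)|^2\Big)^{1/2}\d t.
$$
\end{theorem}

\begin{remark}
Suppose that $E$ is $F$-$(\gamma,L)$ thick, meaning that $c_F(E\cap Q)\ge\gamma L^d$ for every closed cube $Q$ of side $L$. For $d=1$, the choice $E_k=E\cap[k,k+L]$ gives \cite[Theorem 2.5]{HWW}. For $d\ge2$, take $E_k=E\cap Q_{L/2}(k)$. Each unit cube $Q_{1/2}(l)$ meets at most $(L+2)^d$ of these sets, so
$$
\sum_{k\in\Z^d}\sup_{E_k}|u|^2\le(L+2)^d\sum_{l\in\Z^d}\sup_{E\cap Q_{1/2}(l)}|u|^2,
$$
with the supremum over an empty set read as $0$. This gives \cite[Theorem 2.11]{HWW}.
\end{remark}

\begin{remark} (Strategy of the proof)
Let $f$ be holomorphic with $|f|\le1$, and suppose $|f|\ge e^{-N}$ at some real point. Put $v=-\log|f|$.

\smallskip\noindent{\it Step 1: Second differences.} The second differences of $v$ with step $r$ have $L^1$ norm at most $CNr$ (Lemma \ref{lem-dd}).

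\smallskip\noindent{\it Step 2: Dyadic averages.} Average $v$ over cubes of size $2^{-j}$ whose centers are distributed by a Frostman measure on $E$. By Step 1, consecutive averages differ by at most $CNh_j$. If $|f|\le2^{-n}$ on $E$, then the $n$-th average is at least $n\log2-C$. Hence $n\le CN(1+h_1+\dots+h_n)$, and this bounds $n$ (Proposition \ref{prop-small}).

\smallskip\noindent{\it Step 3: Observability.} Step 2 gives a spectral inequality. Condition \eqref{H} makes the time steps of the Lebeau--Robbiano iteration summable.
\end{remark}

\begin{remark} (Sources)
$(i)$ Besides textbook facts on harmonic functions and the heat kernel, we quote two results: Frostman's lemma and the spectral inequality for open sets. They are stated as Lemmas \ref{lem-Fr} and \ref{lem-LR}. Both are classical, and both are also used in \cite{HWW}.

$(ii)$ Removing zeros by a Blaschke product and applying Harnack's inequality is a standard device, used for related purposes in \cite{Ko,HWW}. Summing dyadic averages against a Frostman measure is the usual way to take traces of Besov functions; see \cite{JW}. What we add is the application of this to $\log|f|$, stopped at the scale $\sup_E|f|$. Step 1 does the work done by the tube estimate in \cite{Xie}.

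$(iii)$ Step 3 follows the same route as \cite{HWW,Xie}. The harmonic lifting comes from \cite{JL,LZ}, and the telescoping argument from \cite{Mi,DM}. The obstruction in Theorem \ref{thm1}$(ii)$ is very good rational approximation, as in \cite{Do,HWW}. We realize it by a set with prescribed binary digits, a familiar type of example \cite{BP}.
\end{remark}

\section{Second differences and propagation of smallness}

\subsection{Hausdorff contents}

We use Frostman's lemma in the following form; see \cite[Chapter II, Theorem 1]{Ca} or \cite[Section 3.1]{BP}.

\begin{lemma}\label{lem-Fr}
Let $F$ be a gauge function, and let $E\subset\R^d$ be compact with $c_F(E)\ge m>0$. Then there is a Borel probability measure $\mu$ on $E$ such that $\mu(B)\le C_d\,m^{-1}F(\operatorname{diam}B)$ for all open balls $B$.
\end{lemma}

From now on $F$ satisfies \eqref{H}. Our estimates are expressed through
$$
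\Psi(N):=N\Big(1+\sum_{j\ge1:\ h_j>1/N}h_j\Big),\qquad N>0.
$$
The sum is finite because $h_j\to0$. Since $\Psi(N)/N$ is nondecreasing and at least $1$,
\begin{equation}\label{Psi1}
N\le\Psi(N),\qquad \Psi(N)+s\le\Psi(N+s)\quad\mbox{for }s\ge0.
\end{equation}
Exchanging the order of summation gives, for every $A>0$,
\begin{equation}\label{Psi2}
\sum_{n\ge0}4^{-n}\Psi(A2^n)=2A+A\sum_{j\ge1}h_j\sum_{n\ge0:\ 2^{-n}<Ah_j}2^{-n}\le2A+2A^2\sum_{j\ge1}h_j^2<\infty.
\end{equation}

\subsection{Second differences of $\log|f|$}

Let $D=\{z\in\C:|z|<5\}$ and $J=[-2,2]$. We write
$$
\delta_rv(t)=v(t+r)+v(t-r)-2v(t).
$$
For a function of several variables, $\delta_{r,i}$ denotes this operation in the $i$-th variable.

\begin{lemma}\label{lem-1d}
Let $g\not\equiv0$ be holomorphic in $D$ with $|g|\le1$, and let $v=-\log|g|$. Then for all $s\in J$ and $0<r\le1$,
\begin{equation}\label{1d}
\int_Jv\d t\le Cv(s),\qquad\int_J|\delta_rv|\d t\le Cr\,v(s),
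\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $g(s)\ne0$. Let $a_1,\dots,a_p$ be the zeros of $g$ in $|z|<4$, counted with multiplicity. Write
$$
g=g_0\prod_{k=1}^pb_k,\qquad b_k(z)=\frac{z-a_k}{5-\overline{a_k}z/5}.
$$
Since $|b_k|=1$ on $\partial D$, the maximum principle gives $|g_0|\le1$. The Blaschke factors satisfy $|b_k(s)|\le(\frac25+\frac45)/(1+\frac8{25})=\frac{10}{11}$. Therefore $p\le Cv(s)$ and $-\log|g_0(s)|\le v(s)$. Now
$$
v(z)=w(z)-\sum_{k=1}^p\log|z-a_k|,\qquad w(z):=-\log|g_0(z)|+\sum_{k=1}^p\log|5-\overline{a_k}z/5|.
$$
The function $w$ is harmonic and nonnegative in $|z|<4$, and $w(s)\le Cv(s)$. Harnack's inequality and the interior derivative estimates give $|w|+|w''|\le Cv(s)$ on $[-3,3]$. So $w$ contributes to the integrals in \eqref{1d} at most $Cv(s)$ and $Cr^2v(s)$, respectively.

As $p\le Cv(s)$, it remains to show that $\ell(t)=\log|t-a|$ satisfies
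$$
\int_J|\ell|\d t\le C,\qquad\int_\R|\delta_r\ell|\d t\le Cr,
$$
uniformly for $|a|<4$. The first bound follows from $|t-\operatorname{Re}a|\le|t-a|\le6$. For the second, put $\zeta=(t-a)/r$ and $\tau=\operatorname{Re}\zeta$. Then
$$
\int_\R|\delta_r\ell|\d t=r\int_\R\big|\log|1-\zeta^{-2}|\big|\d\tau.
$$
Where $|\zeta|\ge2$, the last integrand is at most $2|\zeta|^{-2}\le4/(1+\tau^2)$. Where $|\zeta|<2$, we have $|\tau|<2$ and $|\tau-c|\le|\zeta-c|\le3$ for $c\in\{-1,0,1\}$. There the integrand is at most $2\sum_c\big(\log3+\big|\log|\tau-c|\big|\big)$. Both majorants are integrable on the respective ranges and independent of $a$ and $r$.
\end{proof}

\begin{lemma}\label{lem-dd}
Let $f$ be holomorphic in $D^d$ with $|f|\le1$, and let $v=-\log|f|$. Suppose $v(x^0)\le N$ for some $x^0\in J^d$. Then for $0<r\le1$ and $1\le i\le d$,
$$
\int_{J^d}v\d x\le C_dN,\qquad\int_{J^d}|\delta_{r,i}v|\d x\le C_dNr.
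$$
\end{lemma}

\begin{proof}
The first inequality in \eqref{1d} is trivially true for $g\equiv0$ as well. Apply it in each variable in turn, with $s=x_i^0$. This gives $\int_{J^d}v\le C^dv(x^0)$.

In particular, $f$ does not vanish identically on almost every line in the $i$-th direction through $J^d$. On each such line, average the second inequality in \eqref{1d} over $s\in J$. Integrating in the other variables gives $\int_{J^d}|\delta_{r,i}v|\le Cr\int_{J^d}v$.
\end{proof}

\subsection{Propagation of smallness}

Let $P_\rho(a)$ be the polydisc $a+\rho D^d\subset\C^d$.

\begin{proposition}\label{prop-small}
Let $a\in\R^d$ and $\rho>0$, and let $E\subset Q_\rho(a)$ satisfy $c_F(E)\ge m>0$. There is $C=C(d,\rho,m)$ such that, for every bounded holomorphic function $f$ on $P_\rho(a)$ and every $N\ge1$,
\begin{equation}\label{small}
\sup_{Q_\rho(a)}|f|\le e^{\Psi(CN)}\sup_E|f|+e^{-N}\sup_{P_\rho(a)}|f|.
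\end{equation}
\end{proposition}

\begin{proof}
Replacing $E$ by its closure, we may take $\mu$ from Lemma \ref{lem-Fr}. A cube of side $2\rho r$ is covered by $C(d,\rho)$ open balls of diameter $r$, so its measure is at most $CF(r)$. After the change of variables $x\mapsto(x-a)/\rho$, we thus have $E\subset[-1,1]^d$ and
\begin{equation}\label{growth}
\mu(Q_r(y))\le CF(r)\quad\mbox{for all }y\in\R^d,\ r>0.
\end{equation}
Only \eqref{growth} will be used, and not the content of the rescaled set.

Normalize $\sup_{D^d}|f|=1$. We may assume that $|f|\ge e^{-N}$ somewhere in $[-1,1]^d$, since otherwise \eqref{small} is clear. Then Lemma \ref{lem-dd} applies to $v=-\log|f|$, and it suffices to prove $\sup_E|f|\ge e^{-\Psi(CN)}$.

\smallskip\noindent{\it Step 1. We bound the averages of $v$ from above.}
For $0<r\le1$, set
$$
\mu_r(y)=(2r)^{-d}\mu(Q_r(y)),\qquad I(r)=\int v(y)\mu_r(y)\d y.
$$
The function $\mu_r$ is the convolution of $\mu$ with the normalized indicator of $Q_r(0)$. It is a probability density supported in $E+Q_r(0)\subset J^d$. By \eqref{growth}, $\mu_r\le Cr^{-d}F(r)$.

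Let $r\le\frac12$, and let $S_i=1+\frac12\delta_{r,i}$ be the mean of the two translations by $\pm r$ in the $i$-th variable. The cube $Q_{2r}(0)$ splits into $2^d$ translates of $Q_r(0)$, centered at $(\pm r,\dots,\pm r)$. Hence $\mu_{2r}=S_1\cdots S_d\,\mu_r$ almost everywhere, and so
$$
\mu_{2r}-\mu_r=\frac12\sum_{i=1}^d\delta_{r,i}\psi_i,\qquad\psi_i:=S_{i+1}\cdots S_d\,\mu_r\quad(\psi_d=\mu_r).
$$
We have $0\le\psi_i\le Cr^{-d}F(r)$. Moreover, $\psi_i$ and its translates by $\pm r$ in the $i$-th variable are supported in $J^d$. Moving $\delta_{r,i}$ onto $v$ and using Lemma \ref{lem-dd}, we get
$$
|I(2r)-I(r)|\le\frac12\sum_{i=1}^d\int_{J^d}|\delta_{r,i}v|\,\psi_i\d y\le CNr^{1-d}F(r).
$$
For $r=2^{-j}$ the right side equals $CNh_j$. Also $I(1)\le\int_{J^d}v\le CN$. Summing over $j$ yields
\begin{equation}\label{upper}
I(2^{-n})\le CN(1+h_1+\dots+h_n),\qquad n\ge1.
\end{equation}

\smallskip\noindent{\it Step 2. We stop at the scale $\sup_E|f|$.}
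Suppose that $\sup_E|f|\le2^{-n}$ for some integer $n\ge1$. Cauchy's estimate gives $|\partial_if|\le1$ on $J^d$, so $|f|\le(d+1)2^{-n}$ on the support of $\mu_{2^{-n}}$. Therefore $I(2^{-n})\ge n\log2-\log(d+1)$. Comparing with \eqref{upper}, we find $A=A(d,\rho,m)\ge1$ such that
$$
n\le AN(1+h_1+\dots+h_n).
$$
The terms with $h_j\le1/(2AN)$ contribute at most $n/2$ to the right side. Absorbing them gives $n\le\Psi(2AN)$.

Now let $n$ be the least integer larger than $\Psi(2AN)$. What we have just shown implies $\sup_E|f|>2^{-n}$. By \eqref{Psi1}, $n\le\Psi(3AN)$. Thus $\sup_E|f|\ge e^{-\Psi(3AN)}$, as required.
\end{proof}

\section{Spectral inequality and proofs of the main theorems}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Let $\mathcal E_\lambda$ be the spectral subspace of $-\Delta$ for the interval $[0,\lambda]$, with the Dirichlet condition when $\Omega$ is bounded. Constants may now depend on $\Omega$, $F$, $m$ and $L$.

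\subsection{Spectral inequality and uncertainty principle}

We first recall the inequality for open sets \cite{LR,JL,LZ}.

\begin{lemma}\label{lem-LR}
Let $\Omega$ be a smooth bounded domain and $\omega\subset\Omega$ a nonempty open set. There is $C=C(\Omega,\omega)$ such that $\|\phi\|\le e^{C\sqrt\lambda}\|\phi\|_{L^2(\omega)}$ for all $\lambda\ge1$ and $\phi\in\mathcal E_\lambda$.
\end{lemma}

Next, let $\Phi$ be harmonic in the ball $\mathcal B\subset\R^{d+1}$ with center $(a,0)$ and radius $R$. The interior estimates \cite[Section 2.2.3]{Ev} give
$$
|\partial_x^\nu\Phi(a,0)|\le C(d,R)\,\nu!\,(C_d/R)^{|\nu|}\,\|\Phi\|_{L^2(\mathcal B)}
$$
for all multi-indices $\nu$. Fix $K=10C_d+d+1$ and take $R=K\rho$. Summing the Taylor series, we see that $\Phi(\cdot,0)$ extends holomorphically from $Q_\rho(a)$ to $P_\rho(a)$, with
\begin{equation}\label{ext}
\sup_{P_\rho(a)}|\Phi(\cdot,0)|\le C(d,\rho)\|\Phi\|_{L^2(\mathcal B)}.
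\end{equation}

To prove Theorem \ref{thm1}$(i)$ and Theorem \ref{thm2} together, we choose in each case a family of cubes $Q_k=Q_\rho(a_k)$ and sets $E_k\subset Q_k$ such that
\begin{equation}\label{family}
B(a_k,K\rho)\subset\Omega,\qquad c_F(E_k)\ge m'>0.
\end{equation}

\smallskip\noindent{\it Case 1: $\Omega=\R^d$.} Take the given sets $E_k$, with $a_k=k\in\Z^d$, $\rho=L+1$ and $m'=m$.

\smallskip\noindent{\it Case 2: $\Omega$ is bounded.} Let $\rho=2^{-j}$, and consider the cubes $Q_\rho(a)$, $a\in2\rho\Z^d$, which meet $\Omega$. If $B(a,K\rho)\not\subset\Omega$, then this ball meets $\partial\Omega$. There are at most $C_\Omega\rho^{1-d}$ such cubes, so their union has content at most $C_\Omega'\rho^{1-d}F(\rho)=C_\Omega'h_j$. Fix $j$ so that this is at most $m/2$.

The remaining cubes form a finite collection that depends only on $\Omega$, $F$ and $m$. By subadditivity, one of them, say $Q_1$, satisfies $c_F(E\cap Q_1)\ge m'$, where $m'>0$ depends on the same data. Our family consists of this single cube, with $E_1=E\cap Q_1$.

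\smallskip
In both cases put
$$
\Ob(\phi)=\Big(\sum_k\sup_{E_k}|\phi|^2\Big)^{1/2}.
$$

\begin{proposition}\label{prop-spec}
There is $C_0\ge1$ such that
$$
\|\phi\|\le e^{\Psi(C_0\sqrt\lambda)}\,\Ob(\phi)\qquad\mbox{for all }\lambda\ge1,\ \phi\in\mathcal E_\lambda.
$$
\end{proposition}

\begin{proof}
We claim that, for some $C_1>0$,
\begin{equation}\label{two}
\|\phi\|\le e^{C_1\sqrt\lambda}\Big(\sum_k\sup_{Q_k}|\phi|^2\Big)^{1/2},\qquad
\Big(\sum_k\sup_{P_\rho(a_k)}|\phi|^2\Big)^{1/2}\le e^{C_1\sqrt\lambda}\|\phi\|.
\end{equation}
In Case 1 the first inequality holds because $Q_k$ contains the unit cube centered at $k$. In Case 2 it is Lemma \ref{lem-LR}, with a constant that is uniform over the finitely many possible cubes.

For the second inequality, set $\Phi(\cdot,y)=\cosh(y\sqrt{-\Delta})\phi$. This function is harmonic in $\Omega\times\R$, equals $\phi$ at $y=0$, and satisfies $\|\Phi(\cdot,y)\|\le e^{|y|\sqrt\lambda}\|\phi\|$. The balls with centers $(a_k,0)$ and radius $K\rho$ lie in $\Omega\times(-K\rho,K\rho)$ and have bounded overlap. Squaring \eqref{ext} and summing over $k$ proves the claim.

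By \eqref{family}, Proposition \ref{prop-small} applies on each $Q_k$ with the same constant. Taking the $l^2$ norm in $k$ and using \eqref{two}, we obtain
$$
\|\phi\|\le e^{C_1\sqrt\lambda+\Psi(CN)}\Ob(\phi)+e^{2C_1\sqrt\lambda-N}\|\phi\|.
$$
For $N=(2C_1+1)\sqrt\lambda$ the last term is at most $\frac12\|\phi\|$. We absorb it and conclude by \eqref{Psi1}.
\end{proof}

\begin{remark}
If $\sum h_j<\infty$, as for $F_{\alpha,3/2}$, then $\Psi(N)\le CN$. The constant in Proposition \ref{prop-spec} is then the classical $e^{C\sqrt\lambda}$; for $F_{0,\beta}$ with $\beta>1$ on bounded domains this is in \cite[Theorem 3.1]{Xie}. For $F_{\alpha,1/2}$ one has $\Psi(N)\le CN^2(\log N)^{-2\alpha}$ for large $N$.
\end{remark}

\subsection{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}$(i)$ and Theorem \ref{thm2}]
It suffices to show that $\|u(T)\|\le C_{obs}\int_0^T\Ob(u(t))\d t$.

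Let $G_t$ be the Gaussian heat kernel, and extend $g\in L^2(\Omega)$ by zero. The maximum principle and the Cauchy--Schwarz inequality give $|e^{t\Delta}g|^2\le G_t*|g|^2$. For $0<t\le1$ we also have $\sum_k\sup_{x\in Q_k}G_t(x-y)\le Ct^{-d/2}$, uniformly in $y$. Hence
\begin{equation}\label{smooth}
\Ob(e^{t\Delta}g)\le Ct^{-d/4}\|g\|,\qquad0<t\le1.
\end{equation}
In particular, $\Ob(u(t))$ is continuous for $t>0$.

Define
$$
M_n=\Psi(C_02^n),\qquad\tau_n=8\cdot4^{-n}M_{n+1},\qquad T_n=\sum_{l\ge n}\tau_l.
$$
By \eqref{Psi1}, $M_n\ge2^n$ and $\tau_n\ge2^{-n}$. By \eqref{Psi2}, $T_n$ is finite and tends to $0$. We consider only $n$ with $T_n\le\min\{T,1\}$.

\smallskip\noindent{\it Step 1. We prove a recurrence inequality.}
Write $g\in L^2(\Omega)$ as $g=\phi+g'$, with $\phi\in\mathcal E_{4^n}$ and $g'\perp\mathcal E_{4^n}$. Let $t\in[\tau_n/2,\tau_n]$. Then
$$
\|e^{t\Delta/2}g'\|\le e^{-4^n\tau_n/4}\|g\|=e^{-2M_{n+1}}\|g\|.
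$$
Apply Proposition \ref{prop-spec} to $e^{t\Delta}\phi$, and \eqref{smooth} at time $t/2$ to $e^{t\Delta/2}g'$. This gives
\begin{align*}
\|e^{\tau_n\Delta}g\|&\le\|e^{t\Delta}\phi\|+\|e^{t\Delta}g'\|\\
&\le e^{M_n}\big(\Ob(e^{t\Delta}g)+\Ob(e^{t\Delta}g')\big)+\|e^{t\Delta}g'\|\\
&\le e^{M_n}\Big(\Ob(e^{t\Delta}g)+C2^{nd/4}e^{-2M_{n+1}}\|g\|\Big).
\end{align*}
Since $M_n\ge2^n$, there is $n_0$ such that $2/\tau_n$ and $C2^{nd/4}$ are both at most $e^{M_n}$ for $n\ge n_0$. We choose it so that also $T_{n_0}\le\min\{T,1\}$. Averaging over $t\in[\tau_n/2,\tau_n]$, we get
\begin{equation}\label{rec}
e^{-2M_n}\|e^{\tau_n\Delta}g\|-e^{-2M_{n+1}}\|g\|\le\int_0^{\tau_n}\Ob(e^{t\Delta}g)\d t,\qquad n\ge n_0.
\end{equation}

\smallskip\noindent{\it Step 2. We sum the recurrence.}
Take $g=u(T_{n+1})$ in \eqref{rec} and sum over $n\ge n_0$. The left side telescopes, and $e^{-2M_n}\|u(T_n)\|\le e^{-2M_n}\|u(0)\|\to0$. Therefore
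$$
\|u(T)\|\le\|u(T_{n_0})\|\le e^{2M_{n_0}}\int_0^T\Ob(u(t))\d t.
$$
The constant $e^{2M_{n_0}}$ depends only on $T$ and on the data listed in the theorems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}$(ii)$]
Define integers by $b_0=1$ and
$$
a_k=(k+1)b_{k-1},\qquad b_k=a_k+k4^{a_k},\qquad k\ge1.
$$
Call $n$ \emph{free} if $b_{k-1}<n\le a_k$ for some $k\ge1$. Let $X$ be the set of all numbers
$$
x=\frac12+\sum_{n\ {\rm free}}\xi_n2^{-n},\qquad\xi_n\in\{0,1\}.
$$
It is a compact subset of $(0,1)$. We take $E_\infty=LX$.

\smallskip\noindent{\it Step 1. The inequality \eqref{obs} fails.}
Let $q=2^{a_k}$. No $n$ in $(a_k,b_k]$ is free. So for $x\in X$, the number $qx$ lies within $2^{a_k-b_k}=2^{-kq^2}$ of an integer. The solution $u=e^{-(\pi q/L)^2t}\sin(\pi qx/L)$ thus satisfies
$$
\int_0^T\sup_{E_\infty}|u|\d t\le\pi T\,2^{-kq^2},\qquad\|u(T)\|=\sqrt{L/2}\;e^{-\pi^2Tq^2/L^2}.
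$$
The ratio of the first quantity to the second tends to $0$ as $k\to\infty$.

\smallskip\noindent{\it Step 2. The content is positive.}
Fix $\beta\in(0,\frac12)$, and let $\sigma(n)$ be the number of free integers not exceeding $n$. For $a_k\le n<a_{k+1}$,
$$
\sigma(n)\ge\tfrac k{k+1}a_k+(n-b_k)_+,\qquad n\le b_k2^{(n-b_k)_+},\qquad b_k\le2k4^{a_k}.
$$
Consequently,
$$
n^\beta2^{-\sigma(n)}\le(2k)^\beta\,2^{(2\beta-\frac k{k+1})a_k}.
$$
The right side is bounded in $k$, because $2\beta<1$ and $a_k\ge k$.

Let $\mu$ be the law of $x\in X$ when the $\xi_n$ are independent fair bits. Each choice of the free digits up to place $n$ has probability $2^{-\sigma(n)}$. It confines $x$ to a closed dyadic interval of length $2^{-n}$, and different choices give different intervals. An interval $I$ with $|I|\le2^{-n}$ meets at most three of these, so $\mu(I)\le Cn^{-\beta}$.

It follows that $\mu(I)\le CF_{0,\beta}(|I|)$ for all intervals $I$. The image of $\mu$ under $x\mapsto Lx$ satisfies the same bound, with a constant depending also on $L$. Summing this bound over any cover of $E_\infty$ gives $c_{F_{0,\beta}}(E_\infty)\ge1/C$.
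\end{proof}

\end{document}
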